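\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\bT{{\mathbb T}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\leb{{\mathbf m}}
\newcommand\bp{{\mathbf 0}}
\newcommand\corr{\operatorname{cor}}
\newcommand\dist{\operatorname{dist}}

\title[Mixing rates for almost Anosov maps]{A short proof of the mixing rates for symplectic almost Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of the $n^{-3}$ law of Eslami and Liverani for the correlations of area preserving torus maps with a neutral fixed point. The proof needs no Markov partition, invariant manifolds, tower or operator renewal theory. It also removes the logarithmic factors and identifies the leading term.
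\end{abstract}

\maketitle

\section{Introduction}

A neutral fixed point slows down mixing because orbits linger near it. The usual way to quantify this is to build a Young tower \cite{You1,You2} and to obtain lower bounds from operator renewal theory \cite{Sa,Go}, which was extended to invertible systems in \cite{BMT}.

A basic symplectic example is the family \eqref{eq:map} below. Its correlations were studied numerically and heuristically in \cite{AP,ACC}. Liverani and Martens \cite{LM} proved the bound $n^{-2}(\log n)^4$, and Eslami and Liverani \cite{EL} showed that the true rate is $n^{-3}$, up to logarithms. The proof in \cite{EL}, the only one we know of, starts from a Markov partition and from the cone and regularity estimates of \cite{LM}. It measures each level set of a return time by following an approximate Hamiltonian through two kinds of sectors, which takes more than thirty lemmas. It then builds a tower and applies \cite{BMT}. A general scheme for removing logarithms from such tower arguments, under further hypotheses, was given later in \cite{BK}.

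Here we work directly with the recursion $x_{j+1}-2x_j+x_{j-1}=h(x_j)$. Three observations make the proof short. First, convexity confines the midpoint of an orbit that stays near the fixed point for a time $n$ to a box of size $n^{-1}\times n^{-2}$. Together with the invariance of the area, this gives all the information on return times that we need. Second, the level curves of $x_n$ can replace the stable manifolds. One Wronskian identity then controls both distortion and holonomy, and a crude polynomial bound on the second derivatives of the holonomy is enough. Third, every unstable arc crossing a fixed annulus projects along these curves onto a whole vertical circle. The problem therefore reduces to a scalar renewal equation.

Several of the tools are known. The recursion and its monotonicity appear in \cite[Section 3]{LM}. Lemma \ref{lem:box} is a discrete Keller--Osserman bound \cite{Ke,Os}, and Lemma \ref{lem:sum} is a Sturm comparison. The counting in Lemma \ref{lem:visits} comes from \cite{Ma,CZ}. Repeatedly subtracting a small multiple of a reference density is the coupling method of \cite{You2,BL}, in the form of \cite{Zw,KKM}. Finite time stable foliations are used for coupling in \cite{St}, and coupling is combined with scalar renewal theory in \cite{VZ}. The form of the leading term is the one found in \cite{Sa,Go} for expanding maps. No result of these papers is assumed below.

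Section \ref{sec:prelim} states the theorem and compares it with the statement in \cite{EL}. Section \ref{sec:return} treats return times, Section \ref{sec:dist} distortion and holonomy, and Section \ref{sec:mix} completes the proof.

\begin{rem}[Notation]
The letters $C,c$ denote positive constants that depend only on $h$ and on the numbers $\delta,\eta,\beta$ below. We write $f\ll g$ for $|f|\le Cg$, and $f\asymp g$ for $cg\le f\le Cg$. For a sequence $v$ we set $\Delta v_j=v_{j+1}-2v_j+v_{j-1}$.
\end{rem}

\section{Preliminaries and results}\label{sec:prelim}

Let $\bT=\bR/\bZ$ and consider the map of $\bT^2$ given by
\begin{equation}\label{eq:map}
T(x,y)=(x+h(x)+y,\;h(x)+y).
\end{equation}
As in \cite{LM,EL}, $h\in\cC^\infty(\bT,\bT)$ is odd, $h(0)=h'(0)=0$, $h'''(0)>0$, and $h'(x)>0$ for $x\ne0$. The map preserves the Lebesgue measure $\leb$ and fixes $\bp=(0,0)$. We identify $h$ with its odd lift to $\bR$, so that $h(x+1)=h(x)+d$ for an integer $d\ge1$. Fix $\delta\in(0,\frac1{16})$ so small that $h'$ increases on $[0,\delta]$ and
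\begin{equation}\label{eq:delta}
2h(2\delta)\le\mu:=\min\Big\{\tfrac14,\ \min_x\big(h(x+\tfrac12)-h(x)\big)\Big\}.
\end{equation}
Let $x_j$ be the first coordinate of $T^j(x,y)$, and put
\[
r_j=\dist(x_j,\bZ),\qquad S_n=\{r_1,\dots,r_n\le\delta\},\qquad \tau_n=\leb(S_n).
\]
For observables $\Phi,\Psi$ let $\Phi^\circ=\Phi-\int\Phi\,d\leb$ and $\corr(\Phi,\Psi,n)=\int\Phi^\circ\cdot\Psi^\circ\circ T^n\,d\leb$.

\begin{thm}\label{thm:main}
We have $\tau_n\asymp n^{-3}$. Let $\eta\in(0,1]$ and $\beta<4$. For all $n\ge1$ and $\Phi,\Psi\in\cC^\eta(\bT^2)$, with $M=\|\Phi\|_{\cC^\eta}\|\Psi\|_{\cC^\eta}$,
\begin{equation}\label{eq:main}
\Big|\corr(\Phi,\Psi,n)-\int_{S_n}\Phi^\circ\cdot\Psi^\circ\circ T^n\,d\leb\Big|\le CMn^{-\beta}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $|\corr(\Phi,\Psi,n)|\le CMn^{-3}$.
\item[(b)] If $\beta<3+\eta$, then $|\corr(\Phi,\Psi,n)-\tau_n\Phi^\circ(\bp)\Psi^\circ(\bp)|\le CMn^{-\beta}$.
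\item[(c)] If $\int\Phi\,d\leb=0$ and $\Phi$ vanishes on the ball of radius $\varrho\le1$ about $\bp$, then $|\corr(\Phi,\Psi,n)|\le C\varrho^{-1}Mn^{-\beta}$.
\end{enumerate}
In particular, if $\Phi(\bp)=\Psi(\bp)=0$ and $\int\Phi\,d\leb\int\Psi\,d\leb=1$, then $\corr(\Phi,\Psi,n)\ge cn^{-3}$ for all $n\ge n_0(M)$.
\end{thm}

\begin{rem}\label{rem:compare}
Theorem 1 of \cite{EL} asserts, for $\eta$ near $1$, an upper bound $CM(\log n)^4n^{-3}$, a lower bound $cM(\log n)^{-1}n^{-3}$ for observables supported away from $\bp$ whose means have product $1$, and the bound $CMn^{-\beta}$ when $\Phi$ has mean zero. Theorem \ref{thm:main} gives all three, for every $\eta$ and without logarithmic loss, subject to two qualifications. These are not printed in the version of \cite{EL} cited here, but the statement is false without them.

First, the lower bound can hold only for $n$ large, depending on the observables. Indeed, given $n$, let $\Phi$ be a narrow bump of mean $1$, and let $\Psi$ have mean $1$ and equal $1$ on $T^n(\operatorname{supp}\Phi)$, both being supported away from $\bp$. Then $\corr(\Phi,\Psi,n)=0$.

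Second, the mean zero bound needs a condition at $\bp$, like the support hypothesis in \cite[Theorem 3.1(b)]{BMT}. Otherwise it would contradict the lower bound, since replacing $\Phi$ by $\Phi^\circ$ does not change the correlation. By (b), for $3<\beta<3+\eta$ the bound holds exactly when $\Phi^\circ(\bp)\Psi^\circ(\bp)=0$.
\end{rem}

We will use three simple facts.

\smallskip\noindent\emph{Symmetry.} Lifted orbits are the real solutions of
\begin{equation}\label{eq:rec}
\Delta x_j=h(x_j).
\end{equation}
The map $(x,y)\mapsto z=(x_0,x_1)$ is an area preserving diffeomorphism of $\bT^2$ fixing $\bp$. We use these coordinates from now on, so $T^jz=(x_j,x_{j+1})$. Neither \eqref{eq:rec} nor the measure $dx_0\,dx_1$ changes under $j\mapsto1-j$. Hence the law of $(x_j\bmod1)_{j\in\bZ}$ is invariant under shifts and reflections of time.

\smallskip\noindent\emph{Convexity.} Suppose that $r_j\le2\delta$ on a block of at least two consecutive times. Since $6\delta+h(2\delta)<\frac12$, by \eqref{eq:rec} there is a lift with $|x_j|=r_j$ on the block and at its two neighbouring times. We call it the \emph{centred lift}. The triangle inequality in $x_{j+1}+x_{j-1}=2x_j+h(x_j)$ gives, on the block,
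\begin{equation}\label{eq:convex}
\Delta r_j\ge h(r_j)\ge cr_j^3.
\end{equation}

\smallskip\noindent\emph{Expansion.} Suppose that two lifted orbits have $x_0=\tilde x_0$ and $x_1\le\tilde x_1$, and let $e_j=\tilde x_j-x_j$. Then, for $j\ge0$,
\begin{equation}\label{eq:expand}
\begin{aligned}
e_{j+1}&\ge e_j+h(\tilde x_j)-h(x_j)\ge e_j\ge0,\\
e_{j+1}&\ge(1+c)e_j\qquad\text{if }\max(r_j,\tilde r_j)\ge\delta.
\end{aligned}
\end{equation}
The first line follows from \eqref{eq:rec} by induction. The second holds because the mean of $h'$ is bounded below on intervals having an endpoint at distance at least $\delta$ from $\bZ$.

\section{Return times}\label{sec:return}

\begin{lem}\label{lem:box}
If $r_j\le2\delta$ for $|j|<k$, then $r_0\ll k^{-1}$ and $\dist(x_1-x_0,\bZ)\ll k^{-2}$.
\end{lem}

\begin{proof}
We may assume $k\ge2$. For the first bound, assume $r_0>0$ and reflect time if necessary so that $r_1\ge r_0$. This is possible by \eqref{eq:convex}, which then shows that $r_j$ is nondecreasing and
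\[
r_{i+l}\ge r_i+c\,l(l-1)r_i^3\qquad(0\le i\le i+l<k).
\]
So within $C/r_i$ steps after time $i$, either $r$ has doubled or time $k$ is reached. Therefore $k\le\sum_{\nu\ge0}C/(2^\nu r_0)\ll1/r_0$.

For the second bound take the centred lift and $l=\lfloor k/2\rfloor$. The first bound gives $x_j\ll1/k$ for $0\le j\le l$. Summing \eqref{eq:rec} twice,
\begin{equation}\label{eq:taylor}
x_l=x_0+l(x_1-x_0)+\sum_{0<j<l}(l-j)h(x_j).
\end{equation}
Hence $l(x_1-x_0)\ll k^{-1}+k^2k^{-3}$.
\end{proof}

\begin{prop}\label{prop:tail}
We have $\tau_k\asymp k^{-3}$ and $\leb(\{r_0>\delta\}\cap S_k)\ll k^{-4}$. The same holds with $\delta$ replaced throughout by $2\delta$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:box}, $T^{\lceil k/2\rceil}S_k$ lies in a parallelogram of area $\ll k^{-3}$. Conversely, suppose $|x_0|\le\varepsilon/k$ and $|x_1-x_0|\le\varepsilon/k^2$, where $\varepsilon\le\delta/3$ is a small constant. Induction on $l\le k$ in \eqref{eq:taylor} gives $|x_l|\le(2\varepsilon+C\varepsilon^3)/k\le3\varepsilon/k$. Thus $\tau_k\ge4\varepsilon^2k^{-3}$.

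By invariance, $\leb(\{r_0>\delta\}\cap S_k)=\tau_k-\tau_{k+1}$. The left side is nonincreasing in $k$, so it is at most $2\tau_{\lceil k/2\rceil}/k\ll k^{-4}$. The argument for $2\delta$ is identical.
\end{proof}

\section{Distortion and holonomy}\label{sec:dist}

Write $\partial_0,\partial_1$ for the derivatives with respect to $x_0,x_1$. Given an orbit and $n\ge1$, let $w$ and $\sigma$ be the solutions of the linearised equation $\Delta v_j=h'(x_j)v_j$ with
\[
w_0=0,\quad w_1=1,\qquad\qquad\sigma_0=1,\quad\sigma_n=0.
\]
Thus $w_j=\partial_1x_j$, and $\sigma$ is a multiple of the analogue of $w$ for the orbit run backwards from time $n$. Both are nonnegative on $[0,n]$, and for $0\le j<n$
\begin{equation}\label{eq:jacobi}
\begin{gathered}
w_{j+1}\ge(1+h'(x_j))w_j,\qquad\sigma_j\ge(1+h'(x_{j+1}))\sigma_{j+1},\\
w_{j+1}\sigma_j-w_j\sigma_{j+1}=1.
\end{gathered}
\end{equation}
The inequalities follow by induction, and the identity is the constancy of the Wronskian. All constants below are independent of $n$.

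\subsection{Distortion}

\begin{lem}\label{lem:sum}
If $r_0\ge\delta$, then $\sum_{j=0}^n\sigma_j\ll1$. If $r_n\ge\delta$, then $\sum_{j=0}^nw_j\ll w_n$.
\end{lem}

\begin{proof}
The second claim is the time reversal of the first. By \eqref{eq:jacobi}, the values of $\sigma$ at the successive times with $r_j\ge\delta$ decrease geometrically. After a shift of time it therefore suffices to show that $\sum_{j=1}^N\sigma_j\ll\sigma_0$ whenever $N\le n$ and $r_0\ge\delta>r_1,\dots,r_N$. We may assume that $N$ is large.

Take the centred lift, and let $\ell$ be the first minimum point of $r$ on $[1,N]$. By Lemma \ref{lem:box}, $r_\ell\le C/N\le\delta/2$. By convexity,
\[
r_0>\dots>r_\ell\le\dots\le r_N.
\]
For $0<j<\ell$, the number $x_{j-1}=2x_j+h(x_j)-x_{j+1}$ has the sign of $x_j$. Since $h$ is odd, we may thus assume $x_0,\dots,x_{\ell-1}>0$.

We compare $\sigma$ with the corrected speed
\[
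v_j=x_j-x_{j+1}+j\,h(r_\ell),\qquad0\le j\le\ell.
\]
It is positive for $j<\ell$, and $v_\ell-v_{\ell-1}=h(r_\ell)-h(x_\ell)\ge0$. Also $v_0\ge c$: either $x_1\le\delta/2$, or $\ell\ge2$ and $v_0=x_1-x_2+h(x_1)\ge h(\delta/2)$. For $0<j<\ell$ we have $|x_{j+1}|<x_j<\delta$, so
\[
\Delta v_j=h(x_j)-h(x_{j+1})\le h'(x_j)(x_j-x_{j+1})\le h'(x_j)v_j.
\]
Hence the Wronskian $\sigma_jv_{j+1}-\sigma_{j+1}v_j$ is nonincreasing on $[0,\ell-1]$. It is nonnegative at $j=\ell-1$, and so on the whole interval. This means that $\sigma_j/v_j$ is nonincreasing. Consequently, for $j\le\ell$,
\begin{equation}\label{eq:speed}
\sigma_j\ll\sigma_0\big(|x_{j+1}-x_j|+N^{-2}\big).
\end{equation}

For $\ell<j\le N$ we have $(x_j-x_{j-1})h(x_j)\ge0$, so $|x_{j+1}-x_j|\ge|x_j-x_{j-1}|$. Since $\sigma$ decreases, \eqref{eq:speed} holds for all $j\le N$. Finally, Lemma \ref{lem:box} gives $|x_{j+1}-x_j|\ll\min(j,N+1-j)^{-2}$ for $1\le j\le N$, and the claim follows by summing \eqref{eq:speed}.
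\end{proof}

\begin{lem}\label{lem:dist}
For any directional derivative $\partial$ with respect to $z$,
\[
\partial\log w_n=\sum_{0<j<n}h''(x_j)w_j\sigma_j\,\partial x_j,\qquad\text{and}\qquad h''(x_j)w_j\sigma_j\ll1.
\]
\end{lem}

\begin{proof}
The sequence $u=\partial w$ satisfies $u_0=u_1=0$ and
\[
\Delta u_j-h'(x_j)u_j=h''(x_j)w_j\,\partial x_j.
\]
Multiply by $\sigma_j$ and sum over $0<j<n$. The left side telescopes to $\sigma_{n-1}u_n=u_n/w_n$, which proves the formula.

Let $g_j=w_j\sigma_j$. Both $g_j$ and $g_{j+1}$ lie between $w_j\sigma_{j+1}$ and $w_{j+1}\sigma_j$, so $|g_{j+1}-g_j|\le1$. Moreover $g_0=g_n=0$, and $h'(x_i)g_i\le1$ by \eqref{eq:jacobi}. Let $k$ be the distance from $j$ to $\{0,n\}\cup\{i\in[0,n]:r_i\ge\delta\}$. Then $g_j\le C+k$, whereas $h''(x_j)\ll r_j\ll1/(k+1)$ by Lemma \ref{lem:box}.
\end{proof}

\subsection{Holonomy}

Fix $n\ge2$. Let $I=[\delta,1-\delta]$ and $A=I\times\bT=\{r_0\ge\delta\}$. Since $w_n\ge1$, the map $x_1\mapsto x_n$ is an increasing diffeomorphism of $\bR$ for each $x_0$. So each $z\in I\times\bR$ has the same value of $x_n$ as exactly one point of the form
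\[
z^*=(\tfrac12,P(z)).
\]
We denote the orbit of $z^*$ by $(x_j^*)$. Adding $1$ to $x_1$ adds a fixed integer to $x_n$, and hence adds $1$ to $P$. Thus $P$ also defines a smooth map $A\to\bT$.

\begin{lem}\label{lem:hol}
On $I\times\bR$ we have $|P-x_1|\le|x_0-\frac12|$ and
\[
\sum_{j=0}^n|x_j-x_j^*|\ll1,\qquad\partial_0P=-\sigma_1\partial_1P,\qquad\partial_1P\asymp1,\qquad|\nabla^2P|\ll n^4.
\]
\end{lem}

\begin{proof}
Let $z(s)$, $s\in I$, be the level curve of $x_n$ through $z$, parametrised by its first coordinate. Along it $dx_j/ds=\sigma_j\in[0,1]$. With Lemma \ref{lem:sum}, this gives the first three claims. By Lemma \ref{lem:dist},
\begin{equation}\label{eq:jac}
\partial_1P(z)=\frac{w_n(z)}{w_n(z^*)}=\exp\int_{1/2}^{x_0}F(z(s))\,ds,\qquad F=\sum_{0<j<n}h''(x_j)w_j\sigma_j^2,
\end{equation}
and $F\ll\sum_j\sigma_j\ll1$. Hence $\partial_1P\asymp1$.

Rough estimates suffice for the last claim. For $j\ge1$ we have $\partial_0x_j=\sigma_j-\sigma_1w_j$, so $\nabla x_j\ll w_j$. Lemma \ref{lem:dist} then gives $|\nabla\log w_i|+|\nabla\log w_{i+1}|\ll nw_i$ for $0<i<n$. For $0<j<n$, \eqref{eq:jacobi} now yields
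\[
b_j:=\frac{\sigma_j}{w_j}=\sum_{i=j}^{n-1}\frac1{w_iw_{i+1}}\le\frac n{w_j^2},\qquad\nabla b_j\ll\sum_{i=j}^{n-1}\frac n{w_{i+1}}\le\frac{n^2}{w_j}.
\]
By the product rule, each term $h''(x_j)w_j^3b_j^2$ of $F$ has gradient $\ll n^3$, as the powers of $w_j$ cancel. So $\nabla F\ll n^4$, and $\nabla\sigma_1=\nabla b_1\ll n^2$. Since $P(z(s))=P(z)$ and $\partial_1P\asymp1$, the derivative of $z(s)$ with respect to $z$ is bounded. It remains to differentiate \eqref{eq:jac} and $\partial_0P=-\sigma_1\partial_1P$.
\end{proof}

Now fix $x_0$ and let $\xi=x_1$ vary. For $k\ge1$, the map $\xi\mapsto x_k$ is a covering of $\bT$. We call a component of the preimage of $I$ a \emph{$k$-arc}, and parametrise it by $t=x_k\in I$, so that $dt=w_k\,d\xi$. Put
\[
\kappa(x)=\max\{\dist(x,\bZ)-\delta,\,0\}.
\]

\begin{lem}\label{lem:arc}
On a $k$-arc let $\pi(t)=P(T^kz)$. Then $\frac d{dt}\log w_k\ll1$ and $\pi'\asymp1$. There is a function $\psi\asymp\kappa$ on $I$, with Lipschitz constant $\ll n^4$, such that $\pi$ sends $\psi(t)\,dt$ to the Lebesgue measure of $\bT$.
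\end{lem}

\begin{proof}
We have $dx_j/dt=w_j/w_k$. By Lemmas \ref{lem:sum} and \ref{lem:dist}, the $t$-derivatives of $\log w_k$ and $\log w_{k+1}$ are $\ll\sum_{j\le k}w_j/w_k\ll1$. So $\lambda=dx_{k+1}/dt=w_{k+1}/w_k$, which lies in $[1+c,C]$, has bounded derivative. Lemma \ref{lem:hol}, applied at the point $T^kz=(t,x_{k+1})$, gives
\[
\pi'=(\lambda-\sigma_1)\partial_1P\asymp1,\qquad\pi''\ll n^4.
\]

Next we show that $\pi$ maps $[2\delta,1-2\delta]$ onto $\bT$. Let $e_j$ be the increment of $x_j$ over this interval, so $e_k=1-4\delta>\frac34$. Then $e_k-e_{k-1}\ge\mu$. This is clear if $e_{k-1}\le\frac12$, and follows from \eqref{eq:expand} otherwise. At both endpoints $|\pi-x_{k+1}|\le e_k/2$. By \eqref{eq:rec} and \eqref{eq:delta}, the increment of $\pi$ is thus at least
\[
e_{k+1}-e_k=e_k-e_{k-1}+d-2h(2\delta)\ge1.
\]

It follows that the function $K(\theta)=\sum_{t\in I:\,\pi(t)=\theta}\kappa(t)$ on $\bT$ satisfies $\delta\le K\le C$. Its Lipschitz constant is bounded, because $\pi'\asymp1$ and $\kappa$ vanishes at the ends of $I$. Take $\psi=\kappa\,\pi'/(K\circ\pi)$.
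\end{proof}

\section{Mixing rates}\label{sec:mix}

It suffices to prove Theorem \ref{thm:main} for $n$ larger than a constant. Fix such an $n$, the corresponding map $P$, and $\Psi$ with $\|\Psi\|_{\cC^\eta}\le1$. We write $f\lesssim g$ for $|f|\le C(\log n)^Cg$. Put
\[
\alpha=\frac1{\log n},\qquad\omega_k=(k+1)^{-4},\qquad D_k=\exp\Big(-\alpha^3\sum_{j=1}^k\kappa(x_j)\Big).
\]
Note that $\sum_{k=0}^l\omega_k\omega_{l-k}\ll\omega_l$. We will express all correlations through the averages
\[
a_k=\int_\bT\Psi\circ T^k(\tfrac12,\xi)\,d\xi.
\]

For $z\in A$ we have
\begin{equation}\label{eq:star}
D_k(z)\asymp D_k(z^*)\quad(k\le n),\qquad\Psi(T^kz)-\Psi(T^kz^*)\ll D_k(z^*)\quad(k<n).
\end{equation}
The first estimate follows from Lemma \ref{lem:hol}, since $\kappa$ is Lipschitz. For the second, apply \eqref{eq:expand} backwards from time $n$. It shows that $|x_j-x_j^*|$ is nonincreasing on $[0,n]$, and drops by a factor $1+c$ from time $j-1$ to time $j$ whenever $\kappa(x_j^*)>0$. This suffices because $\alpha^3\le\eta\log(1+c)$.

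\begin{lem}\label{lem:visits}
For $0\le k\le n$ we have $\int_AD_k\,d\leb\asymp\int_\bT D_k(\frac12,\xi)\,d\xi\lesssim\omega_k$.
\end{lem}

\begin{proof}
By \eqref{eq:star} and $\partial_1P\asymp1$, the integrals of $D_k$ over the vertical circles of $A$ are all comparable. So it is enough to bound the integral over $Y=\{r_0>2\delta\}$, for $k\ge1$. Let $L=\lceil\alpha^{-5}\rceil$. If a point of $Y$ returns to $Y$ at least $L$ times by time $k$, then $D_k\le e^{-\delta(\log n)^2}\ll n^{-4}$. Otherwise one of its first $L$ successive return times exceeds $k/L$. The first return map preserves $\leb|_Y$, so by Proposition \ref{prop:tail} such points have measure $\ll L(k/L)^{-4}\lesssim\omega_k$.
\end{proof}

\subsection{Regeneration}

At each time $k$ we remove from every $k$-arc a small amount of mass that projects to a multiple of the Lebesgue measure on the circle $\{x_0=\frac12\}$.

\begin{prop}\label{prop:regen}
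Fix $x_0$, and let $\phi:\bT\to(0,\infty)$ satisfy $|\log\phi(\xi)-\log\phi(\tilde\xi)|\le|\xi-\tilde\xi|^\alpha$. There are functions $\phi=\phi_0\ge\phi_1\ge\dots\ge\phi_n>0$ such that $\phi_k\le\phi D_k$, $\phi_k=\phi_{k-1}$ on $\{r_k\le\delta\}$, and
\[
p_k:=\int(\phi_{k-1}-\phi_k)\,d\xi=\alpha^2\int_{\{r_k>\delta\}}\phi_{k-1}\,d\xi.
\]
Moreover, for $1\le k\le l\le n$,
\begin{align}
\int(\phi_{k-1}-\phi_k)\,\Psi\circ T^l\,d\xi-p_ka_{l-k}&\lesssim p_k\omega_{l-k},\label{eq:removed}\\
\int_{\{r_k>\delta\}}\phi_l\,d\xi&\lesssim p_k\omega_{l-k}.\label{eq:left}
\end{align}
\end{prop}

\begin{proof}
We construct $\phi_k$ by induction, under the hypothesis that
\begin{equation}\label{eq:holder}
|\log\phi_{k-1}(\xi)-\log\phi_{k-1}(\tilde\xi)|\le|x_k-\tilde x_k|^\alpha\qquad\text{for all }\xi,\tilde\xi\in\bR.
\end{equation}
For $k=1$ this is the assumption on $\phi$. On a $k$-arc write $\phi_{k-1}\,d\xi=f(t)\,dt$, so that $f=\phi_{k-1}/w_k$. Set
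\[
\chi=\frac\psi f\int_If\,dt,\qquad\phi_k=(1-\alpha^2\chi)\phi_{k-1},
\]
with $\psi$ from Lemma \ref{lem:arc}. Off the $k$-arcs set $\chi=0$.

By \eqref{eq:holder} and Lemma \ref{lem:arc}, $\log f$ has bounded $\alpha$-H\"older constant. In particular $f\asymp\int_If$, so $\chi\asymp\kappa(x_k)$. The $\alpha$-H\"older constant of $\psi$ is bounded too, and this is the reason for our choice of $\alpha$:
\[
\psi(t)-\psi(\tilde t)\ll\min\{1,n^4|t-\tilde t|\}\le n^{4\alpha}|t-\tilde t|^\alpha=e^4|t-\tilde t|^\alpha.
\]
Since $\chi$ vanishes at the ends of each arc, we obtain $\chi(\xi)-\chi(\tilde\xi)\ll|x_k-\tilde x_k|^\alpha$ for all real $\xi,\tilde\xi$. As $n$ is large, we also have
\begin{equation}\label{eq:loss}
0<\phi_k\le e^{-\alpha^3\kappa(x_k)}\phi_{k-1}.
\end{equation}

We now check \eqref{eq:holder} for $k+1$. If $r_k,\tilde r_k\le\delta$, nothing has been removed at either point, and $|x_k-\tilde x_k|\le|x_{k+1}-\tilde x_{k+1}|$. Otherwise, by \eqref{eq:expand} and $1+C\alpha^2\le(1+c)^\alpha$,
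\[
|\log\phi_k(\xi)-\log\phi_k(\tilde\xi)|\le(1+C\alpha^2)|x_k-\tilde x_k|^\alpha\le|x_{k+1}-\tilde x_{k+1}|^\alpha.
\]
This closes the induction, and \eqref{eq:loss} gives $\phi_k\le\phi D_k$.

The measure removed from a $k$-arc is $\alpha^2(\int_If)\,\psi\,dt$, and $\int_I\psi=1$. This gives the formula for $p_k$, and shows that $P\circ T^k$ sends $(\phi_{k-1}-\phi_k)\,d\xi$ to $p_k$ times the Lebesgue measure. Hence \eqref{eq:removed} follows from \eqref{eq:star} and Lemma \ref{lem:visits}.

Finally, $\phi_l\le\phi_{k-1}\cdot D_{l-k}\circ T^k$ by \eqref{eq:loss}. By \eqref{eq:star}, $\pi'\asymp1$ and Lemma \ref{lem:visits}, the integral of $\phi_l$ over a $k$-arc is therefore
\[
\ll\int_If(t)\,D_{l-k}(\tfrac12,\pi(t))\,dt\lesssim\omega_{l-k}\int_If\,dt.
\]
Summing over the arcs gives \eqref{eq:left}, since $\alpha^{-2}\lesssim1$.
\end{proof}

\subsection{The renewal equation}

\begin{lem}\label{lem:renewal}
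For $1\le l\le n$ we have $a_l-a_{l-1}\lesssim\omega_l$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:regen} with $x_0=\frac12$ and $\phi=1$, and let $q_k=\int\phi_k\,d\xi$. Then $q_0=1$, $p_k=q_{k-1}-q_k$ and $p_1=(1-2\delta)\alpha^2$. By Lemma \ref{lem:visits}, $q_k\lesssim\omega_k$, and so $p_k\lesssim\omega_k$. Writing $1=\phi_l+\sum_{k=1}^l(\phi_{k-1}-\phi_k)$ and using \eqref{eq:removed}, we get
\begin{equation}\label{eq:renewal}
\epsilon_l:=a_l-\sum_{k=1}^lp_ka_{l-k}\lesssim\omega_l\qquad(0\le l\le n).
\end{equation}
The polynomial $Q(\zeta)=\sum_{k=0}^nq_k\zeta^k$ satisfies
\begin{equation}\label{eq:Q}
(1-\zeta)Q(\zeta)=\sum_{k=1}^np_k(1-\zeta^k)+q_n(1-\zeta^{n+1}).
\end{equation}
So \eqref{eq:renewal} says that $(1-\zeta)\sum a_l\zeta^l=U(\zeta)\sum\epsilon_l\zeta^l$ modulo $\zeta^{n+1}$, where $U=1/Q$. It is thus enough to prove that the Taylor coefficients of $U$ satisfy $u_k\lesssim\omega_k$.

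Let $|\zeta|\le1$. The real part of \eqref{eq:Q} is at least $p_1\operatorname{Re}(1-\zeta)\ge p_1|1-\zeta|^2/2$, so $|Q(\zeta)|\ge p_1|1-\zeta|/2$. Also $Q(1)\ge1$ and $|Q'|\le B:=1+\sum kq_k\lesssim1$, so $|Q(\zeta)|\ge\frac12$ when $|1-\zeta|\le1/(2B)$. Hence $U\lesssim1$ and $U'=-U^2Q'\lesssim1$ on the closed disc. By Parseval and Cauchy--Schwarz, $\sum|u_k|\lesssim1$.

The coefficient sequences of $Q',Q'',Q'''$ have $\ell^1$ norm $\lesssim1$, and that of $Q^{(4)}$ has $\ell^\infty$ norm $\lesssim1$. Now $U^{(4)}+U^2Q^{(4)}$ is a fixed polynomial in $U,Q',Q'',Q'''$. So the coefficients of $U^{(4)}$ are $\lesssim1$, which gives $u_k\lesssim\omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The estimate for $\tau_n$ is in Proposition \ref{prop:tail}. To prove \eqref{eq:main}, suppose first that $\|\Phi-1\|_{\cC^\eta}\le\frac14$. Since $\alpha\le\eta$, Proposition \ref{prop:regen} applies to $\phi=\Phi(x_0,\cdot)$ for each $x_0$. The construction is continuous in $x_0$, and gives functions $\Phi_k$ on $\bT^2$ with $\Phi_n=\Phi$ on $S_n$. Thus
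\[
1_{S_n^c}\Phi=\sum_{k=1}^n(\Phi_{k-1}-\Phi_k)+1_{S_n^c}\Phi_n,\qquad S_n^c=\bigcup_{k=1}^n\{r_k>\delta\}.
\]
By the reflection $j\mapsto k-j$ and Lemma \ref{lem:visits},
\[
\int p_k\,dx_0\ll\int_{\{r_k>\delta\}}D_{k-1}\,d\leb=\int_AD_{k-1}\,d\leb\lesssim\omega_k.
\]
Multiply the decomposition by $\Psi\circ T^n-a_n$ and integrate. By \eqref{eq:removed} and \eqref{eq:left},
\begin{equation}\label{eq:free}
\int_{S_n^c}\Phi\cdot(\Psi\circ T^n-a_n)\,d\leb\lesssim\sum_{k=1}^n\omega_k\big(\omega_{n-k}+|a_{n-k}-a_n|\big)\lesssim n^{-4}.
\end{equation}
In the last step we used Lemma \ref{lem:renewal}, by which $a_{n-k}-a_n$ is $\lesssim kn^{-4}$ for $k\le n/2$, and $\lesssim(n-k+1)^{-3}$ for $k>n/2$. By linearity, \eqref{eq:free} holds whenever $\|\Phi\|_{\cC^\eta}\le1$.

Now let $\Psi$ have mean zero. Taking $\Phi=1$ in \eqref{eq:free} gives $a_n\ll n^{-3}$. If $\Phi$ also has mean zero and $\|\Phi\|_{\cC^\eta}\le1$, then $|a_n\int_{S_n^c}\Phi\,d\leb|\le|a_n|\tau_n\ll n^{-6}$. Hence
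\[
\int_{S_n^c}\Phi\cdot\Psi\circ T^n\,d\leb\lesssim n^{-4}.
\]
Applied to multiples of $\Phi^\circ$ and $\Psi^\circ$, this proves \eqref{eq:main}. Part (a) is then immediate.

For the remaining parts, let $|z|$ be the distance from $z$ to $\bp$. We claim that
\begin{equation}\label{eq:conc}
\leb(S_n\cap\{|z|>\varrho\})\ll\varrho^{-1}n^{-4}\qquad(0<\varrho\le1).
\end{equation}
For $\varrho\le C/n$ this follows from $\tau_n\ll n^{-3}$. For larger $\varrho$, Lemma \ref{lem:box} shows that each point of this set has $r_{-i}>\delta$ for some $0\le i\le C/\varrho$. By Proposition \ref{prop:tail}, each value of the least such $i$ accounts for measure $\ll n^{-4}$. This proves \eqref{eq:conc}, and (c) follows from \eqref{eq:main} and \eqref{eq:conc}.

Integrating \eqref{eq:conc} gives
\[
\int_{S_n}|z|^\eta\,d\leb\ll\tau_nn^{-\eta}+n^{-4}\int_{1/n}^1\varrho^{\eta-2}\,d\varrho\ll n^{-3-\eta}\log n.
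\]
The reflection $j\mapsto n+1-j$ preserves $S_n$, so the same bound holds for $|T^nz|^\eta$. We may therefore replace the integrand in \eqref{eq:main} by $\Phi^\circ(\bp)\Psi^\circ(\bp)$, with an error $\ll Mn^{-3-\eta}\log n$. This proves (b). In the last assertion of the theorem $\Phi^\circ(\bp)\Psi^\circ(\bp)=1$, so it follows from (b) with $\beta=3+\eta/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACC} R. Artuso, L. Cavallasca and G. Cristadoro, \emph{Intermittency in two dimensions}, arXiv:0712.3191.

\bibitem{AP} R. Artuso and A. Prampolini, \emph{Correlation decay for an intermittent area-preserving map}, Phys. Lett. A 246 (1998), 407--411.

\bibitem{BK} P. B\'alint and \'A. Kom\'alovics, \emph{Improved estimates of statistical properties in some non-uniformly hyperbolic dynamical systems}, arXiv:2501.16102.

\bibitem{BL} X. Bressaud and C. Liverani, \emph{Anosov diffeomorphisms and coupling}, Ergodic Theory Dynam. Systems 22 (2002), 129--152.

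\bibitem{BMT} H. Bruin, I. Melbourne and D. Terhesiu, \emph{Sharp polynomial bounds on decay of correlations for multidimensional nonuniformly hyperbolic systems and billiards}, arXiv:1811.07775.

\bibitem{CZ} N. Chernov and H.-K. Zhang, \emph{Billiards with polynomial mixing rates}, Nonlinearity 18 (2005), 1527--1553.

\bibitem{EL} P. Eslami and C. Liverani, \emph{Mixing rates for symplectic almost Anosov maps}, arXiv:2003.07551, version of March 2020.

\bibitem{Go} S. Gou\"ezel, \emph{Sharp polynomial estimates for the decay of correlations}, Israel J. Math. 139 (2004), 29--65.

\bibitem{Ke} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem{KKM} A. Korepanov, Z. Kosloff and I. Melbourne, \emph{Explicit coupling argument for nonuniformly hyperbolic transformations}, arXiv:1602.03795.

\bibitem{LM} C. Liverani and M. Martens, \emph{Convergence to equilibrium for intermittent symplectic maps}, Comm. Math. Phys. 260 (2005), 527--556.

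\bibitem{Ma} R. Markarian, \emph{Billiards with polynomial decay of correlations}, Ergodic Theory Dynam. Systems 24 (2004), 177--197.

\bibitem{Os} R. Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{Sa} O. Sarig, \emph{Subexponential decay of correlations}, Invent. Math. 150 (2002), 629--653.

\bibitem{St} M. Stenlund, \emph{Non-stationary compositions of Anosov diffeomorphisms}, arXiv:1112.3065.

\bibitem{VZ} S. Vaienti and H.-K. Zhang, \emph{Optimal bounds for decay of correlations and $\alpha$-mixing for nonuniformly hyperbolic dynamical systems}, arXiv:1605.01793.

\bibitem{You1} L.-S. Young, \emph{Statistical properties of dynamical systems with some hyperbolicity}, Ann. of Math. 147 (1998), 585--650.

\bibitem{You2} L.-S. Young, \emph{Recurrence times and rates of mixing}, Israel J. Math. 110 (1999), 153--188.

\bibitem{Zw} R. Zweim\"uller, \emph{Kuzmin, coupling, cones, and exponential mixing}, Forum Math. 16 (2004), 447--457.

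\end{thebibliography}

\end{document}
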